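\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mG}{\mathbb G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\sS}{\mathsf S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\MM}{\mathbf{MM}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\dif}{\mathrm d}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Tr}{Tr}
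\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title[Makeenko--Migdal equations on surfaces]{Makeenko--Migdal equations for 2D Yang--Mills on surfaces:\\ sharp lattice error and uniformity in $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lattice Makeenko--Migdal equations for the Wilson action converge term by term to the continuum equations, on the plane and on every compact surface, with an error of the optimal order $\eps^2$. For $U(N)$ the error is uniform in $N$, except possibly on the four closed surfaces of non-negative Euler characteristic. The starting point is that the continuum equation has an exact analogue at every lattice spacing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper makes the continuum limit of the two-dimensional master loop equations quantitative, on an arbitrary surface and, on most surfaces, uniformly in the size of the gauge group. We begin by describing the lattice and continuum equations.

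Let $G=U(N)$. We equip its Lie algebra $\mfg$ with $\langle X,Y\rangle=N\Tr(XY^*)$ and put $\tr=\frac1N\Tr$. Let $\Sigma$ be the plane or a compact connected surface, orientable or not, possibly with boundary. A \emph{lattice} on $\Sigma$ is a finite cell decomposition in which no $2$-cell lies on both sides of a $1$-cell. Its $1$-cells are \emph{bonds}. Its $2$-cells are \emph{plaquettes}, and each is given area $\eps^2$. On the plane we use a large box in $(\eps\Z)^2$, whose size does not affect the expectations below. The Wilson model, with free boundary conditions, is the probability measure proportional to
\begin{equation}\label{e:model}
\prod_p S^\eps(Q_p)\prod_b\dif Q_b,\qquad S^\eps(Q)\propto\exp\big(-\eps^{-2}N\re\Tr(\one-Q)\big).
\end{equation}
Here $Q_p$ is the holonomy around $p$, and $S^\eps$ is normalized to be a probability density for Haar measure. We denote expectation by $\E^\eps$. A \emph{string} $s$ is a finite family of loops, and $W_s=\prod_{l\in s}\tr Q_l$.

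A \emph{location} $x$ is a single passage of $s$ along a bond $b$. Let $p=bc$ be the plaquette on a side $\sigma$ of $b$. Replacing $b$ at $x$ by $c^{-1}$ or by $bcb$ gives the negative and positive deformations $s^-$ and $s^+$. Set
\begin{equation}\label{e:D}
\cD^\eps(x,\sigma)=\frac1{2\eps^2}\E^\eps\big(W_{s^-}-W_{s^+}\big),
\end{equation}
and $\cD^\eps(x,\sigma)=0$ if $b\subset\p\Sigma$ and $\sigma$ is its outer side. The lattice master loop equation at $x$ is
\begin{equation}\label{e:MM}
\MM(x):\qquad \cD^\eps(x,\sigma)+\cD^\eps(x,\sigma')=\sum_y\E^\eps\,\sT_{xy}W_s ,
\end{equation}
where $\sigma,\sigma'$ are the two sides of $b$ and $y$ runs over all locations on $b$. Here $\sT_{xx}W_s=W_s$. For $y\ne x$, let $s'$ be the string obtained by reconnecting the two strands at $x$ and $y$ in the way that respects their orientations. Then $\sT_{xy}W_s$ is $\pm W_{s'}$ if the strands lie on one loop (a splitting), and $\pm N^{-2}W_{s'}$ otherwise (a merger). The sign is $+$ when they run in the same direction. On $\Z^d$ such equations are due to \cite{Cha}, and in the single-location form to \cite{CPS}. We rederive \eqref{e:MM} on surfaces in Section~\ref{s:exact}.

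In the continuum, the expectation $\E W_s$ is given by the formula of Driver and Sengupta \cite{Dri,Sen,Lev10} as a function of the areas $t_F$ of the faces; see Section~\ref{s:DS}. Suppose $s$ has a simple crossing at $v$. Thus four edges $e_1,\dots,e_4$ leave $v$ in cyclic order, each is traversed once, and the two strands are $e_3^{-1}e_1$ and $e_4^{-1}e_2$. Let $F_i$ be the face between $e_i$ and $e_{i+1}$, indices modulo $4$. Let $W^v_s$ be the observable obtained by reconnecting the strands as $e_3^{-1}e_2$ and $e_4^{-1}e_1$, multiplied by $N^{-2}$ if they lie on different loops. The Makeenko--Migdal equation \cite{MM} states that
\begin{equation}\label{e:MMc}
\big(\p_{t_{F_1}}-\p_{t_{F_2}}+\p_{t_{F_3}}-\p_{t_{F_4}}\big)\E W_s=\E W^v_s .
\end{equation}
It was proved on the plane by L\'evy \cite{Lev17}, reproved by Driver, Hall and Kemp \cite{DHK}, and extended to compact surfaces in \cite{DGHK}.

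Shen, Smith and Zhu \cite{SSZ} connected \eqref{e:MM} with \eqref{e:MMc}. They open $v$ into a short lattice edge $e$, so that the strands become
\begin{equation}\label{e:cross}
e_3^{-1}e\,e_1\qquad\text{and}\qquad e_4^{-1}e\,e_2 ,
\end{equation}
and choose locations $x_0,x_1,x_3$ of the first strand in $e,e_1,e_3$. Their main result \cite[Theorems 1.3 and 5.8]{SSZ} is that
\begin{equation}\label{e:comb}
\MM(x_0)-\tfrac12\MM(x_1)-\tfrac12\MM(x_3)
\end{equation}
converges to \eqref{e:MMc}. This is proved on the plane, for fixed $N$, and without a rate. They pose the case of compact surfaces as a question. Since then, Dang and Nohra \cite{DN} and Lemoine and Nohra \cite{LN} have proved continuum limits of lattice gauge theories on compact surfaces, for a fixed group and wide classes of actions. Convergence of Wilson loops does not by itself control \eqref{e:D}, because of the factor $\eps^{-2}$.

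Both loop equations are used chiefly in the limit $N\to\infty$. Borga, Cao and Shogren-Knaak \cite{BCS} single out, as a basic two-dimensional test, whether the large $N$ lattice theory scales to L\'evy's master field. We therefore ask:
\begin{enumerate}
\item Does the limit of the loop equations hold on every surface?
\item What is the size of the error in each term?
\item Is the error uniform in $N$?
\end{enumerate}

\subsection{Main results}

If a face $F$ of a lattice string contains $n_F$ plaquettes, it enters $\E^\eps W_s$ through the convolution power $S^\eps_{n_F}$. Let $p_r$ be the heat kernel on $G$. We define $\p_F\E^\eps W_s$ as the derivative at $r=0$ when $S^\eps_{n_F}$ is replaced by $S^\eps_{n_F}*p_r$, that is, when continuum area $r$ is added to $F$. The first result says that \eqref{e:comb} needs no limit to take the form \eqref{e:MMc}.

\begin{theorem}\label{t:exact}
For every $\Sigma$, $N$, $\eps$ and every lattice string with a crossing \eqref{e:cross}, the two sides of \eqref{e:comb} are respectively equal to the two sides of
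\begin{equation}\label{e:exact}
\big(\p_{F_1}-\p_{F_2}+\p_{F_3}-\p_{F_4}\big)\E^\eps W_s=\E^\eps W^v_s .
\end{equation}
\end{theorem}

Our main theorem compares each term with its continuum value. The \emph{type} of a string is its combinatorial description, defined in Section~\ref{s:not}. Strands may overlap and crossings need not be simple. The limit $I(x,\sigma)$ of a deformation term is the integral \eqref{e:I} below with heat kernel weights.

\begin{theorem}\label{t:main}
Fix $\Sigma$, a type, and $T\ge1$. There are $C,\eps_0>0$ with the following property. Let $\eps\le\eps_0$, and take a lattice string and a continuum string of this type, with face areas $\eps^2n_F$ and $t_F$. Assume that $\eps^2\sum n_F$ and $\sum t_F$ lie in $[T^{-1},T]$, and put $\delta=\sum_F|t_F-\eps^2n_F|$. Then, for all $x$, $\sigma$ and $F$,
\begin{equation}\label{e:main}
\big|\E^\eps W_s-\E W_s\big|+\big|\p_F\E^\eps W_s-\p_{t_F}\E W_s\big|+\big|\cD^\eps(x,\sigma)-I(x,\sigma)\big|\le C(\eps^2+\delta).
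\end{equation}
Unless $\Sigma$ is the sphere, the projective plane, the torus or the Klein bottle, $C$ and $\eps_0$ can be chosen independent of $N$.
\end{theorem}

Thus every term of every equation $\MM(x)$ converges, and both sides of \eqref{e:comb} are within $C(\eps^2+\delta)$ of those of \eqref{e:MMc}. No lower bound on individual areas is needed. The approximations of \cite{SSZ} have $\delta=O(\eps)$, so we recover their theorem with rate $\eps$, and with rate $\eps^2$ when the areas are matched.

On the plane, the dependence on the type can also be removed from the Wilson loop estimate.

\begin{theorem}\label{t:plane}
There is an absolute constant $C$ such that, for all $N\ge1$, all $\eps>0$ and every string $s$ in $(\eps\Z)^2$,
\[
\big|\E^\eps W_s-\E W_s\big|\le C\eps^2\,\ell_1\ell_2 .
\]
Here $\ell_1$ and $\ell_2$ are the total horizontal and vertical lengths of $s$, and $\E W_s$ refers to the same curves in $\R^2$. The same bound holds for the difference between each side of \eqref{e:exact} and the corresponding side of \eqref{e:MMc}.
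\end{theorem}

The order $\eps^2$ in both theorems is optimal for every $N$ (Proposition~\ref{p:sharp}). As a consequence of the uniformity, the limits $N\to\infty$ and $\eps\to0$ may be taken in any manner on the plane and on closed orientable surfaces of genus at least two (Corollary~\ref{c:largeN}). For a fixed group, Theorems~\ref{t:exact} and \ref{t:main} extend to all compact connected Lie groups and to general smooth actions (Theorem~\ref{t:groups}).

\medskip

We now outline the proofs. The deformation term is exactly a logarithmic derivative of $S^\eps$. This replaces the Gaussian approximation used in \cite{SSZ}, and Theorem~\ref{t:exact} then follows from a local integration by parts of the kind introduced in \cite{DHK,DGHK}. For Theorem~\ref{t:plane} we show that $S^\eps$ solves the heat equation up to an explicit potential. We control that potential by a Poincar\'e inequality, and exchange the plaquettes one at a time in the manner of Lindeberg.

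On surfaces we expand in characters, as in \cite{LN}. On closed surfaces of negative Euler characteristic we discard the large representations, following Magee \cite{Mag} and Dahlqvist \cite{Dah}. Our bounds on the remaining terms lose powers of $N$, and we do not track the cancellations among them. Instead, positivity of the measure shows that these terms add up to a bounded polynomial of bounded degree, and Bernstein's inequality controls its derivatives. Getting derivative bounds from boundedness in this way is in the spirit of the polynomial method of \cite{CGTV}.

We do not prove uniformity in $N$ on the four exceptional surfaces, where the truncation is not available. We expect it to hold there too. The sphere seems the hardest case, since the relevant representations have of the order of $N^2$ boxes.

\medskip

{\bf Structure of the paper.} Section~\ref{s:tools} fixes notation. Section~\ref{s:one} contains estimates for a single plaquette. Section~\ref{s:plane} treats the plane and the optimality of the rate. Theorems~\ref{t:exact} and \ref{t:main} are proved in Section~\ref{s:gen}. Section~\ref{s:ext} gives the extensions, and the appendix proves two elementary bounds.

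\section{Notation and some basic tools}\label{s:tools}

\subsection{Notation}\label{s:not}

Let $\bar\Sigma$ be the closed surface obtained by gluing a disc, called a cap, to each boundary circle of $\Sigma$. For the plane, $\bar\Sigma$ is the sphere, and the cap is the exterior of the box. A \emph{map} $\mG$ is a finite graph in $\bar\Sigma$ whose faces are open discs. Faces containing a cap are \emph{free}, and the others are \emph{bounded}. Only bounded faces have areas, and derivatives with respect to free faces are zero by convention.

We draw a string on a map, adding edges to the graph it traces out if this is needed to make the faces discs. For a lattice string, the edges are paths of bonds. The \emph{type} consists of the map, its free faces and the string, up to homeomorphism. We write $\nu_e$ for the number of passages of $s$ along an edge $e$, and $\nu=\sum_e\nu_e$. The norm on $\mfg$ is $|\cdot|$, while $\|\cdot\|$ is the operator norm. Thus $|X|\le N\|X\|$.

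\subsection{Analysis on $U(N)$}

Let $(L_j)$ be an orthonormal basis of $\mfg$ containing the central element $L_0=\frac iN\one$. Put $\cL_Xu(g)=\frac{\dif}{\dif r}\big|_{r=0}u(e^{rX}g)$, $\cL_j=\cL_{L_j}$ and $\Delta=\sum_j\cL_j^2$. The kernel of $e^{t\Delta/2}$ is $p_t$. We use the standard identities
\begin{equation}\label{e:magic}
\sum_jL_jML_j=-\tr(M)\one,\qquad\sum_j\tr(L_jM)\tr(L_jM')=-N^{-2}\tr(MM').
\end{equation}

An irreducible representation $\tau$ has highest weight $\lambda_1\ge\dots\ge\lambda_N$, dimension $d_\tau$ and character $\chi_\tau$, with $\Delta\chi_\tau=c_\tau\chi_\tau$. Its \emph{charge} is $q_\tau=\sum_i\lambda_i$. With $\omega_\tau=q_\tau/N$ we have $\cL_0\chi_\tau=i\omega_\tau\chi_\tau$. Hence $c_\tau+\omega_\tau^2\le0$, and this quantity is unchanged by a twist $\tau\mapsto\tau\otimes\det^k$. We write $[\tau]$ for the class of $\tau$ modulo twists, and $\cR_D=\{\tau:\sum_i|\lambda_i|\le D\}$. For a central measure $K$ let $\hat K(\tau)=d_\tau^{-1}\int\chi_\tau\,\dif K$. Then $\hat p_t(\tau)=e^{tc_\tau/2}$, and we put $a_\tau=\hat S^\eps(\tau)\in\R$.

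Let $R$ be a tensor product of $m$ copies of the standard representation or its dual. By Pieri's rule, $\tau\otimes R$ has at most $N^m$ irreducible constituents, counted with multiplicity. Each constituent $\tau'$ satisfies
\begin{equation}\label{e:pieri}
N^{-m}\le d_{\tau'}/d_\tau\le N^m,\qquad|q_{\tau'}-q_\tau|\le m,\qquad\big||c_{\tau'}|^{1/2}-|c_\tau|^{1/2}\big|\le m .
\end{equation}
The last bound is the triangle inequality for $w\mapsto(\sum_j|\tau'(L_j)w|^2)^{1/2}$. The following lemma rests on an estimate of Guralnick, Larsen and Manack \cite{GLM}; see also \cite{Mag,Dah}. A proof is included in the appendix.

\begin{lemma}\label{l:dim}
For all large $N$ one has $\sum_{[\tau]}d_\tau^{-1/2}\le C$, with $C$ absolute. Moreover, for each $\kappa\ge1$ there is $D$ such that, for all large $N$, every $\tau$ with $d_\tau\le N^\kappa$ is a twist of an element of $\cR_D$.
\end{lemma}

\subsection{The formula of Driver and Sengupta}\label{s:DS}

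Orient each face $F$ of $\mG$ and let $h_F$ be the holonomy around it. Given smooth class functions $K=(K_F)$, with $K_F=1$ on free faces, define
\[
\varrho=\prod_FK_F(h_F),\qquad Z_s(K)=\int W_s\,\varrho\prod_e\dif Q_e,\qquad\E_KW_s=\frac{Z_s(K)}{Z(K)},
\]
where $Z=Z_\emptyset$. The continuum expectation is $\E=\E_K$ with $K=p_t:=(p_{t_F})_F$ \cite{Dri,Sen,Lev10}.

On the lattice, integrating out the bonds inside a face merges its plaquettes by convolution:
\begin{equation}\label{e:migdal}
\int\prod_{p\subset F}S^\eps(Q_p)\prod_{b\text{ inside }F}\dif Q_b=S^\eps_{n_F}(h_F).
\end{equation}
For a free face the right side is $1$. This is an identity on a polygon, so the variables on its sides may be treated as independent even if two sides are glued in $\bar\Sigma$. It follows that $\E^\eps=\E_K$ with $K=S_n:=(S^\eps_{n_F})_F$; see \cite[Theorem 7.5]{Dri}. We let $\p_F$ act on $Z_s$ by replacing $K_F$ with $\frac12\Delta K_F$, and on $\E_KW_s$ by the quotient rule. This gives $\p_{t_F}$ for $K=p_t$, and the derivative defined in the introduction for $K=S_n$.

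An edge with distinct endpoints can be gauge fixed to $\one$, so contracting it does not change $Z_s$. We may therefore open a continuum crossing into an edge, as in \eqref{e:cross}. After this, the lattice approximations of \cite{SSZ} have the same type as the continuum string.

\section{One-plaquette estimates}\label{s:one}

In this section $Q$ has law $S^\eps$, the symbol $\E$ refers to this law, and constants are absolute unless indicated. Let $e^{i\theta_1},\dots,e^{i\theta_N}$ be the eigenvalues of $Q$, with $|\theta_j|<\pi$. Put
\[
A=\log Q,\qquad B=\tfrac12(Q-Q^{-1}),\qquad a=\E\tr Q .
\]
The law of $A$ is invariant under conjugation and under $A\mapsto-A$. Differentiating \eqref{e:model} and integrating by parts gives
\begin{equation}\label{e:score}
\cL_X\log S^\eps=-\eps^{-2}\langle X,B\rangle,\qquad\E\big[\langle X,B\rangle\,u(Q)\big]=\eps^2\,\E\,\cL_Xu(Q).
\end{equation}
Take $u=1$, and then $u=\langle X,B\rangle=-N\re\Tr(XQ)$. Since $\E Q=a\one$,
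\begin{equation}\label{e:fisher}
\E\langle X,B\rangle=0,\qquad\E\langle X,B\rangle^2=a\eps^2|X|^2\le\eps^2|X|^2 .
\end{equation}

\begin{lemma}\label{l:tail}
There is $y_0\geq1$ such that $\Prob(\|A\|\ge\eps y)\le e^{-Ny^2/10}$ for all $N\ge1$, $\eps\le1$ and $y\ge y_0$.
\end{lemma}

The proof is in the appendix. Let $\Omega=\{\|A\|\le1\}$. From now on $\eps$ is smaller than an absolute constant, so that
\begin{equation}\label{e:mom}
\E\|A\|^r\le C_r\eps^r,\qquad\Prob(\Omega^c)\le e^{-N/(10\eps^2)}\le\tfrac12 .
\end{equation}
Conditioned on $\Omega$, the ordered angles have density proportional to $e^{-H}$ on a convex set, where
\[
H=\eps^{-2}N\sum_j(1-\cos\theta_j)-2\sum_{j<k}\log\sin\frac{\theta_k-\theta_j}2 .
\]
The interaction is convex, so the Hessian of $H$ is at least $N/(2\eps^2)$. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} then gives, for $C^1$ functions of the angles,
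\begin{equation}\label{e:poinc}
\Var_\Omega(\Phi)\le\frac{2\eps^2}N\,\E_\Omega\sum_j|\p_{\theta_j}\Phi|^2 .
\end{equation}

For $u\in C^2(G)$ define $[u]=N^2\sup_{|X|=1}\|\cL_X^2u\|_\infty$.

\begin{lemma}\label{l:comp}
One has $\big|\int u\,(S^\eps-p_{\eps^2})\,\dif Q\big|\le C\eps^4[u]$. In particular
\begin{equation}\label{e:atau}
\big|a_\tau-e^{\eps^2c_\tau/2}\big|\le CN^2\eps^4|c_\tau| .
\end{equation}
\end{lemma}

\begin{proof}
Conjugations and inversion are isometries which preserve both densities. So we may assume that $u$ is a real class function with $u(g)=u(g^{-1})$. For $0<\eta\le\eps^2$, the function $u_\eta=e^{(\eps^2-\eta)\Delta/2}u$ has the same symmetries, and $[u_\eta]\le[u]$. As $\nabla u_\eta(\one)=0$,
\begin{equation}\label{e:grad}
|\nabla u_\eta(e^A)|\le N^{-1}[u]\,\|A\|,\qquad|u_\eta(e^A)-u_\eta(\one)|\le[u]\,\|A\|^2 .
\end{equation}

Write $S=S^{\sqrt\eta}\propto e^{-V/\eta}$, where $V=N\sum_jy_j$ and $y_j=1-\cos\theta_j$. We have $|\nabla V|^2=|B|^2=2V-N\sum_jy_j^2$ and $\Delta V=N^2-V$. Also $\p_\eta\log S-\eta^{-2}V$ is constant on $G$. Therefore
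\[
\p_\eta S-\tfrac12\Delta S=(\Xi-\E\,\Xi)\,S,\qquad\Xi=\frac N2\sum_j\Big(\frac{y_j^2}{\eta^2}-\frac{y_j}\eta\Big).
\]
Expectations now refer to $S$, and the additive constant is identified by integrating over $G$. Hence
\[
\int u\,(S^\eps-p_{\eps^2})\,\dif Q=\int_0^{\eps^2}\frac{\dif}{\dif\eta}\Big(\int u_\eta S^{\sqrt\eta}\,\dif Q\Big)\dif\eta=\int_0^{\eps^2}\Cov(u_\eta,\Xi)\,\dif\eta .
\]

We apply \eqref{e:mom} and \eqref{e:poinc} with $\eta$ in place of $\eps^2$. Since $\sum_j|\p_{\theta_j}u_\eta|^2\le N|\nabla u_\eta|^2$, \eqref{e:grad} gives $\Var_\Omega(u_\eta)\le C\eta^2[u]^2/N^2$. Since $|\p_{\theta_j}\Xi|\le CN(\eta^{-2}\|A\|^3+\eta^{-1}\|A\|)$, we get $\Var_\Omega(\Xi)\le CN^2$. Thus $|\Cov_\Omega(u_\eta,\Xi)|\le C\eta[u]$. Removing the conditioning costs at most
\[
C\,\Prob(\Omega^c)\,\|u_\eta-u_\eta(\one)\|_\infty\|\Xi\|_\infty\le Ce^{-N/(10\eta)}N^2\eta^{-2}[u]\le C\eta[u].
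\]
Integration in $\eta$ proves the first claim. For the second, $\|\tau(X)\|^2\le|c_\tau||X|^2$ gives $[\chi_\tau/d_\tau]\le N^2|c_\tau|$.
\end{proof}

Define $\sS u(g)=\E\,u(Qg)$ and $\sH=e^{\eps^2\Delta/2}$. The next lemma is a group version of a bound for characteristic functions in terms of Fisher information; cf.\ \cite{Zha}. Put
\[
b_\tau=\max\big(|c_\tau|/N^2,\ \omega_\tau^2\big).
\]

\begin{lemma}\label{l:damp}
If $\cL_0u=i\omega u$ with $\omega\in\R$, then $\|\sS u\|_\infty$ and $\|\sH u\|_\infty$ are at most $(1+\eps^2\omega^2)^{-1/2}\|u\|_\infty$. Moreover, $|a_\tau|$ and $e^{\eps^2c_\tau/2}$ are at most $(1+\eps^2b_\tau)^{-1/2}$.
\end{lemma}

\begin{proof}
Assume $\|u\|_\infty=1$ and let $m=\sS u(g)$. By \eqref{e:score} and \eqref{e:fisher},
\[
i\omega m=\eps^{-2}\,\E\big[\langle L_0,B\rangle(u(Qg)-m)\big].
\]
Cauchy--Schwarz gives $\omega^2|m|^2\le\eps^{-2}(1-|m|^2)$, which is the bound for $\sS$. It also gives $a_\tau^2\le(1+\eps^2\omega_\tau^2)^{-1}$.

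In the same way, $a_\tau\tau(L_j)=\eps^{-2}\E[\langle L_j,B\rangle(\tau(Q)-a_\tau)]$. Take squared Hilbert--Schmidt norms and sum over the $N^2$ values of $j$. This yields $a_\tau^2|c_\tau|\le\eps^{-2}N^2(1-a_\tau^2)$.

Finally, $\Delta-\cL_0^2$ generates a Markov semigroup, so
\begin{equation}\label{e:heatdamp}
\|e^{t\Delta/2}u\|_\infty\le e^{-t\omega^2/2}\|u\|_\infty .
\end{equation}
The remaining claims follow from $e^{-y}\le(1+y)^{-1}$ and $b_\tau\le|c_\tau|$.
\end{proof}

Lemma~\ref{l:comp} loses a factor $N^2$ on powers of the determinant, which occur on closed surfaces. For these we use the following lemma.

\begin{lemma}\label{l:poly}
Let $N\ge2$ and $k\in\Z$. On the span of $\{\chi_\tau\det^k:\tau\in\cR_D\}$ with the supremum norm, the operators $\Delta$, $\sS$, $\sH$ satisfy
\[
\|\Delta\|\le C_D(1+k^2),\qquad\|\sS-\sH\|\le C_D\,\eps^4(1+k^2)^2 .
\]
\end{lemma}

\begin{proof}
The span is invariant under all three operators. For $u$ in it, $r\mapsto u(e^{rX}g)$ is a finite sum of exponentials $e^{i\xi r}$ with $|\xi|\le D\|X\|+|k||\Tr X|$. Bernstein's inequality \cite[Theorem 11.1.2]{Boas} says that the derivative of such a sum is bounded by $\max|\xi|$ times its supremum on $\R$. Thus
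\begin{equation}\label{e:bern}
\|\cL_X^mu\|_\infty\le\big(D\|X\|+|k||\Tr X|\big)^m\|u\|_\infty .
\end{equation}
Let $\Gamma$ be a standard Gaussian vector in $\mfg$. Then $\Delta u=\E\cL_\Gamma^2u$ and $\E|\Tr\Gamma|^2=1$. Also $\E\|\Gamma\|^2\le C$, since $i\Gamma$ is a GUE matrix with entries of variance $1/N$. This proves the first bound. Since $\sH$ comes from a contraction semigroup, it also gives $\|\sH-1-\frac{\eps^2}2\Delta\|\le C_D\eps^4(1+k^2)^2$.

To obtain the same expansion for $\sS$ we need moments of $A$. Let $\Theta=\sum_j\theta_j=\langle L_0,A\rangle$ and $U=\sum_j(\theta_j-\sin\theta_j)=\langle L_0,A-B\rangle$. Both have mean zero given $\Omega$. Apply \eqref{e:poinc} to $\Theta$, $\Theta^2$ and $U$, and use \eqref{e:mom} on $\Omega^c$. This gives
\[
\E\Theta^4\le C\eps^4,\qquad\E U^2\le C\eps^6 .
\]
Moreover $\E|A-B|^2\le N^2\E\|A\|^6\le CN^2\eps^6$. A conjugation invariant quadratic form on $\mfg$ is diagonal for the splitting $\R L_0\oplus\mathfrak{su}(N)$ and scalar on each summand. Hence $\E\langle X,A-B\rangle^2\le C\eps^6|X|^2$ for all $X$. By \eqref{e:fisher} and $1-a\le C\eps^2$, the variances $\sigma_0^2$ and $\sigma_1^2$ of $A$ along unit vectors of the two summands are both $\eps^2+O(\eps^4)$.

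Now expand $u(e^Ag)$ by Taylor's formula. The odd terms have mean zero. The second order term has mean $\frac12(\sigma_1^2\Delta+(\sigma_0^2-\sigma_1^2)\cL_0^2)u(g)$. By \eqref{e:bern}, the remainder is at most $C\,\E(D\|A\|+|k||\Theta|)^4\|u\|_\infty$. Thus $\|\sS-1-\frac{\eps^2}2\Delta\|\le C_D\eps^4(1+k^2)^2$.
\end{proof}

\section{Loops in the plane}\label{s:plane}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
If $\ell_1\ell_2=0$ then $W_s=1$. Otherwise $\ell_1\ell_2\ge\eps^2$, and the bound is trivial unless $\eps$ is small. By Section~\ref{s:DS}, giving every plaquette the weight $p_{\eps^2}$ produces $\E W_s$. We pass from $S^\eps$ to $p_{\eps^2}$ one plaquette at a time.

Consider the step at a plaquette $p$. Let $h_p$ be the number of horizontal steps of $s$ in the column of $p$, and $v_p$ the number of vertical steps in its row. Gauge fix all vertical bonds and the bottom side of the box to $\one$. The plaquette variables are then independent, each distributed according to its weight. A horizontal bond variable is a product in which each plaquette below it occurs once. So $Q_p^{\pm1}$ occurs at most $h_p$ times in $W_s$.

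The second derivative $\cL_X^2W_s$ in the variable $Q_p$ is a sum of at most $h_p^2$ terms. In each term $X$ is inserted twice in a product of normalized traces of unitary matrices. By Cauchy--Schwarz, each term is bounded by $\tr(XX^*)=|X|^2/N^2$. Hence $[W_s]\le h_p^2$ as a function of $Q_p$. By Lemma~\ref{l:comp}, this step changes the expectation by at most $C\eps^4h_p^2$.

The change does not depend on the gauge. Exchanging the axes, it is also at most $C\eps^4v_p^2$, and so at most $C\eps^4h_pv_p$. Since $\sum_ph_pv_p=\ell_1\ell_2/\eps^2$, the first claim follows. The second follows from Theorem~\ref{t:exact}, proved independently below, because reconnecting strands does not increase $\ell_1$ or $\ell_2$.
\end{proof}

\begin{proposition}\label{p:sharp}
For a simple loop $l$ in $(\eps\Z)^2$ enclosing area $t\le T$,
\[
\E^\eps W_l-\E W_l=-\frac{1+N^{-2}}8\,te^{-t/2}\,\eps^2+O_T(t\eps^4),
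\]
uniformly in $N$. For a figure eight whose lobes have total area $t$, the same expression gives the difference between each side of \eqref{e:exact} and the corresponding side of \eqref{e:MMc}.
\end{proposition}

\begin{proof}
In both cases the lattice quantity is $a^{t/\eps^2}$ and the continuum quantity is $e^{-t/2}$. We expand $a$, in the notation of Section~\ref{s:one}. By \eqref{e:fisher}, $\E\tr B^2=-a\eps^2$ and $\E(\tr B)^2=-a\eps^2/N^2$. Apply \eqref{e:score} with $X=L_j$ and $u=\tr(L_jB^3)$, and sum over $j$ using \eqref{e:magic}:
\[
\E\tr B^4=-\eps^2\sum_{r=0}^2\E\Big[\tr(B^r)\tr\Big(B^{2-r}\frac{Q+Q^{-1}}2\Big)\Big]=(2+N^{-2})\eps^4+O(\eps^6).
\]
Since $\cos\theta=1-\frac12\sin^2\theta-\frac18\sin^4\theta+O(\theta^6)$, we obtain $a=1-\frac12a\eps^2-\frac18(2+N^{-2})\eps^4+O(\eps^6)$. Hence $\log a=-\frac12\eps^2-\frac18(1+N^{-2})\eps^4+O(\eps^6)$.
\end{proof}

For rectangles $\ell_1\ell_2=4t$, so Theorem~\ref{t:plane} is sharp up to the constant for all rectangles of area at most $1$, once $\eps$ is small.

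\section{General loops on surfaces}\label{s:gen}

\subsection{Exact identities}\label{s:exact}

Here the weights $K_F$ are smooth, positive, central and invariant under inversion. Fix an edge $e$ of $\mG$. The variable $Q_e^{\pm1}$ occurs in $W_s$ once for each passage $x$ along $e$, and in $\varrho$ once for each side $\sigma$ of $e$. For such an occurrence $z$, let $\cL_j^z$ be the derivative along $Q_e\mapsto e^{rL_j}Q_e$ acting on that occurrence only. Derivatives attached to different occurrences commute, and the full derivative $\cL_j$ is their sum. By \eqref{e:magic},
\begin{equation}\label{e:T}
\sT_{xy}W_s=-\sum_j\cL_j^x\cL_j^yW_s .
\end{equation}
Define
\begin{equation}\label{e:I}
I_K(x,\sigma)=\frac1{Z(K)}\sum_j\int\cL_j^xW_s\;\cL_j^\sigma\varrho\;\prod_{e'}\dif Q_{e'},\qquad I=I_{p_t}.
\end{equation}
The sum over $j$ is an inner product of two gradients for a bi-invariant metric. It is therefore unchanged if we reverse $e$, use right instead of left multiplication, or differentiate at an interior point of $e$. For the same reason we do not distinguish a location on a bond from the passage along the edge containing that bond. The quantities $I_m$ of \cite{SSZ} are special cases of $I$.

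\begin{proposition}\label{p:exact}
Let $\sigma,\sigma'$ be the sides of $e$, lying in the faces $F,F'$, which may coincide.
\begin{enumerate}
\item[(i)] $\cD^\eps(x,\sigma)=I_{S_n}(x,\sigma)$.
\item[(ii)] $I_K(x,\sigma)+I_K(x,\sigma')=\sum_y\E_K\sT_{xy}W_s$.
\item[(iii)] $\sum_x\big(I_K(x,\sigma')-I_K(x,\sigma)\big)=2(\p_F-\p_{F'})\E_KW_s$.
\item[(iv)] Suppose $s$ runs along $e\tilde e$ at consecutive passages $x,\tilde x$, and the boundary of a face runs along $e\tilde e$ at consecutive sides $\sigma,\tilde\sigma$. Then $I_K(x,\sigma)=I_K(\tilde x,\tilde\sigma)$.
\end{enumerate}
The sums in {\rm(ii)} and {\rm(iii)} are over all passages along $e$. In particular {\rm(i)} and {\rm(ii)} give \eqref{e:MM}.
\end{proposition}

\begin{proof}
(i) Let $b$ be the bond at $x$ and $p=bc$ the plaquette on the side $\sigma$. The deformations insert $Q_p^{\mp1}$ in front of $Q_b$. By \eqref{e:score},
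\[
\frac{Q_p^{-1}-Q_p}{2\eps^2}=\sum_jL_j\,(\cL_j\log S^\eps)(Q_p).
\]
Hence
\begin{equation}\label{e:Dscore}
\cD^\eps(x,\sigma)=\sum_j\E^\eps\big[\cL_j^xW_s\;\cL_j^\sigma\log S^\eps(Q_p)\big].
\end{equation}
The factor $\cL_j^xW_s$ does not involve bonds inside faces. Integrate these out, using for the face $F$ the derivative of \eqref{e:migdal} with respect to the boundary variable $Q_b$. The result is \eqref{e:I}.

(ii) Expand $\sum_j\int\cL_j(\cL_j^xW_s\cdot\varrho)=0$ and use \eqref{e:T}.

(iii) We have $\sum_x\cL_j^xW_s=\cL_jW_s$ and $\cL_j\varrho=(\cL_j^\sigma+\cL_j^{\sigma'})\varrho$. Integration by parts gives
\[
\sum_j\int\cL_jW_s\,(\cL_j^{\sigma'}-\cL_j^\sigma)\varrho=\sum_j\int W_s\big((\cL_j^\sigma)^2-(\cL_j^{\sigma'})^2\big)\varrho=2(\p_F-\p_{F'})Z_s ,
\]
because $\sum_j(\cL_j^\sigma)^2$ replaces $K_F$ by $\Delta K_F$. The empty string gives $(\p_F-\p_{F'})Z=0$, and (iii) follows.

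(iv) Compute the first term by multiplying $Q_e$ on the right, and the second by multiplying $Q_{\tilde e}$ on the left. Both insert $L_j$ in the middle of $Q_eQ_{\tilde e}$, in the trace and in the face weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
We name a side after the local sector $F_i$ that it faces. The sides of $e$ are $F_2,F_4$, those of $e_1$ are $F_4,F_1$, and those of $e_3$ are $F_2,F_3$. The boundary of $F_4$ runs along $ee_1$, and that of $F_2$ along $e_3^{-1}e$. By (i) and (iv),
\[
\cD^\eps(x_0,F_4)=\cD^\eps(x_1,F_4),\qquad\cD^\eps(x_0,F_2)=\cD^\eps(x_3,F_2).
\]
So the left side of \eqref{e:comb} equals
\begin{equation}\label{e:four}
\tfrac12\big(\cD^\eps(x_1,F_4)-\cD^\eps(x_1,F_1)\big)+\tfrac12\big(\cD^\eps(x_3,F_2)-\cD^\eps(x_3,F_3)\big).
\end{equation}
The edges $e_1,e_3$ are traversed once. By (iii), \eqref{e:four} is therefore $(\p_{F_1}-\p_{F_4}+\p_{F_3}-\p_{F_2})\E^\eps W_s$. On the right side of \eqref{e:comb}, the three terms $\E^\eps W_s$ cancel and $\E^\eps W_s^v$ remains.
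\end{proof}

\begin{remark}
The computation applies to any weights $K$, and for $K=p_t$ it is a proof of \eqref{e:MMc}. The edge $e$ can be contracted without changing $Z_s$. Hence \eqref{e:exact} also holds when the lattice strands cross at a vertex, or share an edge in opposite directions. Its left side is still given by \eqref{e:four}.
\end{remark}

We next express $I_K$ through Wilson loops, so that one estimate covers all of \eqref{e:main}. Let the side $\sigma$ lie in a bounded face $F$, and orient $e$ as at $x$. At the initial vertex of $e$, attach a small loop $o$ in the corner of $F$ next to $\sigma$. It bounds a new face $F_0$. With a suitable orientation of $o$, the occurrence $\sigma$ of $Q_e$ becomes $Q_o^{-1}Q_e$. Let $s_\pm$ be the string with $o^{\pm1}$ inserted just before $x$.

Let $u_\pm(g)$ be the integral defining $Z_{s_\pm}$, with $Q_o=g$ held fixed and the weight of $F_0$ omitted. If $F_0$ is given the Dirac mass $\delta_\one$, then $\p_{F_0}Z_{s_\pm}=\frac12\Delta u_\pm(\one)$. By the Leibniz rule,
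\[
\Delta u_\pm(\one)=\sum_j\int\Big((\cL_j^x)^2W_s\cdot\varrho\mp2\,\cL_j^xW_s\,\cL_j^\sigma\varrho+W_s\,(\cL_j^\sigma)^2\varrho\Big).
\]
Consequently
\begin{equation}\label{e:mono}
I_K(x,\sigma)=\frac{\p_{F_0}\big(Z_{s_-}-Z_{s_+}\big)(\delta_\one,K)}{2Z(K)} .
\end{equation}
If $F$ is free, then $I_K(x,\sigma)=0$.

\subsection{The character expansion}\label{s:char}

A \emph{labelling} $\bt=(\tau_F)$ assigns an irreducible representation to each face, with the trivial one on free faces. Expanding the weights in characters gives
\begin{equation}\label{e:exp}
\p^\alpha Z_s(K)=\sum_{\bt}\psi_s(\bt)\prod_{F\text{ bounded}}\Big(\frac{c_{\tau_F}}2\Big)^{\alpha_F}\hat K_F(\tau_F),\qquad
\psi_s(\bt)=\int W_s\prod_Fd_{\tau_F}\overline{\chi_{\tau_F}(h_F)}\prod_e\dif Q_e ,
\end{equation}
for any multi-index $\alpha$ on the bounded faces. Call $\bt$ \emph{admissible} if $\psi_s(\bt)\ne0$. Fix a reference face, chosen free if there is a free face, and write $\tau$ for its label. Bounds like the next one appear in \cite{Mag,Dah}.

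\begin{lemma}\label{l:spin}
For a given $\tau$ there are at most $N^\nu$ admissible labellings. In each of them, every $\tau_F$ is a constituent of $\tau\otimes R$ or $\bar\tau\otimes R$, where $R$ is as in \eqref{e:pieri} with at most $\nu$ factors. The dual is not needed if the faces are coherently oriented. If $\bar\Sigma$ is non-orientable, then $|q_\tau|\le\nu$. Finally, with $C$ depending only on $\mG$,
\[
|\psi_s(\bt)|\le N^{C\nu}d_\tau^{\,\chi(\bar\Sigma)} .
\]
\end{lemma}

\begin{proof}
Expand the traces in $W_s$ into at most $N^\nu$ products of matrix entries. In each product, the entries of $Q_e^{\pm1}$ form a matrix coefficient, between unit vectors, of a tensor product $R_e$ with $\nu_e$ factors. Expand the characters too, with one index at each corner of each face.

Let $e$ have the faces $F,F'$ on its sides. The integral over $Q_e$ is the orthogonal projection onto the invariant vectors of $\tau_F^\pm\otimes\tau_{F'}^\pm\otimes R_e$. Here the signs denote a representation or its dual, and they are opposite exactly when the two orientations are coherent across $e$. The rank of the projection is at most $N^{\nu_e}$, and for an admissible labelling it is not zero. Following a spanning tree of the dual graph gives the first three claims. On a non-orientable surface there is a closed dual path from the reference face which reverses orientation and crosses each edge at most twice. Following it gives $2|q_\tau|\le2\nu$.

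Write each projection as $\sum\iota\,\iota^*$ over an orthonormal basis, and assign $\iota$ and $\iota^*$ to the two ends of $e$. Let $d_-$ and $d_+$ be the least and greatest of the dimensions $d_{\tau_F}$. By Schur's lemma, $\iota$ viewed as a map from the dual of $\tau_F^\pm$ to $\tau_{F'}^\pm\otimes R_e$ is $d_{\tau_F}^{-1/2}$ times an isometry. After contraction with a unit vector of $R_e$, it is thus a matrix of operator norm at most $d_-^{-1/2}$, indexed by the two adjacent corners.

Summing over the corners at a vertex $w$ gives the trace of a product of $\deg w$ such matrices. This trace is at most $d_+d_-^{-(\deg w)/2}$. Hence
\[
|\psi_s(\bt)|\le N^{2\nu}\,d_+^{\,\#\text{faces}+\#\text{vertices}}\,d_-^{-\#\text{edges}},
\]
and \eqref{e:pieri} completes the proof.
\end{proof}

By Lemma~\ref{l:spin} and \eqref{e:pieri}, the labels of an admissible labelling have comparable Casimirs. So \eqref{e:exp} converges absolutely as soon as one weight is smooth, and we can allow the weights $p_0=S^\eps_0=\delta_\one$.

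\begin{proposition}\label{p:Z}
Fix a type, $T\ge1$ and $\alpha$. There are $C,\eps_0>0$ such that the following holds for $\eps\le\eps_0$. If the integers $n_F\ge0$ and the reals $t_F\ge0$ have $\eps^2\sum n_F$ and $\sum t_F$ in $[T^{-1},T]$, then
\[
Z(p_t)\ge C^{-1},\qquad|\p^\alpha Z_s(p_t)|\le C,\qquad|\p^\alpha Z_s(S_n)-\p^\alpha Z_s(p_t)|\le C(\eps^2+\delta).
\]
If there is a free face, or if $\chi(\bar\Sigma)<0$, then $C$ and $\eps_0$ do not depend on $N$.
\end{proposition}

The set of allowed $t$ is convex. So the second bound, for multi-indices of order $|\alpha|+1$, reduces the third to the case $t_F=\eps^2n_F$.

\begin{proof}[Proof for fixed $N$]
Let $\bt$ be admissible. By \eqref{e:pieri},
\[
1+|c_{\tau_F}|\le CN^2(1+b_\tau),\qquad b:=\min_Fb_{\tau_F}\ \text{ satisfies }\ 1+b\ge(1+b_\tau)/C,
\]
with $C$ independent of $N$. Put $n=\sum n_F$ and exchange the $n$ factors one at a time. By \eqref{e:atau} and Lemma~\ref{l:damp},
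\[
\Big|\prod_Fa_{\tau_F}^{n_F}-\prod_Fe^{n_F\eps^2c_{\tau_F}/2}\Big|\le Cn\eps^4N^4(1+b_\tau)(1+\eps^2b)^{-(n-1)/2}.
\]
Given $M$, we have $n-1\ge\max(2M,1/(2T\eps^2))$ for small $\eps$. Bernoulli's inequality then gives
\begin{equation}\label{e:bernoulli}
(1+\eps^2b)^{-(n-1)/2}\le\Big(1+\frac{(n-1)\eps^2b}{2M}\Big)^{-M}\le C_{M,T}(1+b)^{-M}.
\end{equation}
Also $\prod_Fe^{t_Fc_{\tau_F}/2}\le e^{-b/(2T)}$. Combine this with Lemma~\ref{l:spin}. For every $M$ and all $\eps\le\eps_0(M,T,\alpha)$, the labellings with reference label $\tau$ contribute at most
\begin{equation}\label{e:term}
C_M\,N^{C_1}\,d_\tau^{\,\chi(\bar\Sigma)}(1+b_\tau)^{-M}
\end{equation}
to each of $\p^\alpha Z_s(p_t)$ and $\eps^{-2}\big(\p^\alpha Z_s(S_n)-\p^\alpha Z_s(p_{\eps^2n})\big)$. The constants $C_M$ and $C_1$ are independent of $N$, and $C_1$ depends only on the type and $\alpha$.

For fixed $N$, both $d_\tau$ and the number of representations with $|c_\tau|\le y$ are polynomially bounded, in $|c_\tau|$ and $y$ respectively. So \eqref{e:term} is summable over $\tau$ when $M$ is large. Finally, $Z(p_t)=1$ if there is a free face. Otherwise it is a continuous positive function of $\sum t_F$.
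\end{proof}

\subsection{Uniformity in $N$}

\begin{proof}[End of the proof of Proposition~\ref{p:Z}]
By the previous subsection we may take $N$ large. There are three cases:
\begin{enumerate}
\item[(a)] there is a free face;
\item[(b)] there is none, $\bar\Sigma$ is non-orientable and $\chi(\bar\Sigma)<0$;
\item[(c)] there is none, $\bar\Sigma$ is orientable and $\chi(\bar\Sigma)<0$.
\end{enumerate}
In case (c) we orient the faces coherently. Then $\prod_F\det h_F=1$, so $\psi_s$ is invariant under twisting all labels by the same $\det^k$. Put $\mathcal K=\Z$ in case (c) and $\mathcal K=\{0\}$ otherwise.

\smallskip\noindent\emph{Step 1: truncation.}
Take $\kappa=2C_1$, enlarging $C_1$ so that $C_1\ge(C+1)\nu+1$ for the constant $C$ of Lemma~\ref{l:spin}. Let $D$ be given by Lemma~\ref{l:dim}. Let $\mathcal M$ be the set of admissible labellings with $\tau\in\cR_D$. All their labels lie in $\cR_{D'}$, where $D'=D+\nu$, and we assume $N>2D'$.

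The labellings $\bt\otimes\det^k$ with $\bt\in\mathcal M$ and $k\in\mathcal K$ are distinct. Call them \emph{small}. In case (a), every admissible labelling is small. In cases (b) and (c), any other admissible labelling has $d_\tau>N^\kappa$. In case (b) this uses $|q_\tau|\le\nu$, which excludes nonzero twists of $\cR_D$.

We have $b_\tau\ge\omega_\tau^2$, and $\sum_k(1+(\omega+k)^2)^{-1}$ is bounded uniformly in $\omega\in\R$. Therefore the sum of \eqref{e:term}, with $M=1$, over the labellings which are not small is at most
\begin{equation}\label{e:rem}
CN^{C_1}\sum_{[\tau]:\,d_\tau>N^\kappa}d_\tau^{-1}\le CN^{C_1-\kappa/2}=C .
\end{equation}
It remains to treat the small labellings. Let $m$ be the number of bounded faces, and define on $G^m$
\[
P(g)=\sum_{\bt\in\mathcal M}\psi_s(\bt)\prod_{F\text{ bounded}}\frac{\chi_{\tau_F}(g_F)}{d_{\tau_F}} .
\]
The small labellings contribute to $\p^\alpha Z_s(K)$ the amount
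\begin{equation}\label{e:small}
\sum_{k\in\mathcal K}\int\prod_F\big(\tfrac12\Delta_{g_F}\big)^{\alpha_F}\Big(P(g)\prod_F(\det g_F)^k\Big)\prod_FK_F(\dif g_F).
\end{equation}

\smallskip\noindent\emph{Step 2: $P$ is bounded uniformly in $N$.}
For $g\in SU(N)^m$, let $\Psi_s(g)$ be defined like $P(g)$, but with the sum over all admissible labellings. In case (c) we take one labelling from each orbit of the twist; the summand does not depend on the choice. In case (b), each class $[\tau]$ contains at most one admissible reference label. So Lemmas~\ref{l:dim} and \ref{l:spin} show, as in \eqref{e:rem}, that the series converges absolutely and that $|\Psi_s-P|\le C$. For the empty string we have $\nu=0$. Then $\Psi_\emptyset=1$ in case (a), and $|\Psi_\emptyset|\le\sum_{[\tau]}d_\tau^{-1}\le C$ in the other cases.

Let $K^r_F$ be the convolution of $p_r$ with the uniform measure on the conjugacy class of $g_F$. These weights are positive and $|W_s|\le1$, so
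\begin{equation}\label{e:pos}
|Z_s(K^r)|\le Z(K^r).
\end{equation}
Their coefficients are $\hat K^r_F(\tau_F)=e^{rc_{\tau_F}/2}\chi_{\tau_F}(g_F)/d_{\tau_F}$. In cases (a) and (b), it follows that $Z_s(K^r)\to\Psi_s(g)$ as $r\to0$. In case (c), summing over an orbit produces the factor
\[
\exp\Big(\frac r2\sum_F(c_{\tau_F}+\omega_{\tau_F}^2)\Big)\sum_{k\in\Z}\exp\Big(-\frac r2\sum_F(\omega_{\tau_F}+k)^2\Big).
\]
After multiplication by $\sqrt{rm/2\pi}$, this factor tends to $1$, and it is bounded uniformly in $\bt$ and $r\le1$. So $\sqrt{rm/2\pi}\,Z_s(K^r)\to\Psi_s(g)$ by dominated convergence. In every case \eqref{e:pos} gives $|\Psi_s|\le\Psi_\emptyset\le C$. Hence $|P|\le C$ on $SU(N)^m$.

Split $P=\sum_{\mathbf q}P_{\mathbf q}$ according to the charges $\mathbf q=(q_{\tau_F})\in[-D',D']^m$. Since $N>2D'$, each $P_{\mathbf q}$ is obtained by averaging $P$ against a character of the centre of $SU(N)^m$. Thus $|P_{\mathbf q}|\le C$ on $SU(N)^m$. The modulus of $P_{\mathbf q}$ is invariant under multiplying any $g_F$ by a unit scalar, so the bound holds on all of $G^m$.

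\smallskip\noindent\emph{Step 3: comparison.}
Let $u=P_{\mathbf q}\prod_F(\det g_F)^k$. In each variable, $u$ lies in the space of Lemma~\ref{l:poly} with $D'$ in place of $D$. It also satisfies $\cL_0u=i\omega u$ with $|\omega|\ge|k|/2$. The operators $\Delta,\sS,\sH$ preserve both properties.

Integrating against $S_n$ or $p_{\eps^2n}$ amounts to applying $\prod_F\sS_F^{n_F}$ or $\prod_F\sH_F^{n_F}$ and evaluating at the identity. Exchange the $n$ factors one at a time, using Lemma~\ref{l:poly} for the exchanged factor and Lemma~\ref{l:damp} for the others. The $k$-th terms of \eqref{e:small} for the two weights then differ by at most
\[
Cn\eps^4(1+k^2)^{|\alpha|+2}\big(1+\eps^2k^2/4\big)^{-(n-1)/2}.
\]
By \eqref{e:bernoulli} with $M=|\alpha|+3$, the sum over $k$ is at most $C\eps^2$. By \eqref{e:heatdamp}, the $k$-th term for $K=p_t$ is at most $C(1+k^2)^{|\alpha|}e^{-k^2/(8T)}$. Together with Step 1, this proves the second and third bounds.

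Finally we bound $Z(p_t)$ from below. It equals $1$ in case (a). In case (c) it equals $\sum_\tau d_\tau^{\chi(\bar\Sigma)}e^{c_\tau\sum t_F/2}\ge1$. In case (b), the admissible labels of the empty string have charge zero, and the nontrivial ones have $d_\tau\ge N$. So $Z(p_t)\ge1-CN^{-1/2}$ by Lemmas~\ref{l:dim} and \ref{l:spin}.
\end{proof}

\subsection{Convergence of the loop equations}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since the left side of \eqref{e:main} is computed from the weights $S_n$ and $p_t$, we apply Proposition~\ref{p:Z}. Used for the empty string at $t=\eps^2n$, it shows that $Z(S_n)\ge1/(2C)$ for small $\eps$. The first two terms of \eqref{e:main} are then controlled by the proposition with $|\alpha|\le1$ and the quotient rule.

For the third term, Proposition~\ref{p:exact}(i) gives $\cD^\eps=I_{S_n}$. Use \eqref{e:mono}, and apply Proposition~\ref{p:Z} to $s_\pm$ on the enlarged map, with $n_{F_0}=t_{F_0}=0$.

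If $\Sigma$ is the plane or has a boundary, there is a free face. If $\Sigma$ is closed and is not one of the four listed surfaces, then $\chi(\Sigma)<0$. In both situations the constants are independent of $N$.
\end{proof}

\section{Some extensions}\label{s:ext}

\subsection{The large $N$ limit}

Let $\Sigma$ be the plane or a closed orientable surface of genus at least two. Let $l$ be a loop in a map on $\Sigma$, with positive face areas. Under the continuum measure, $W_l$ converges in probability as $N\to\infty$ to a constant $\Phi(l)$, the master field. This is a theorem of L\'evy \cite{Lev17} for the plane, and of Dahlqvist \cite{Dah} for these surfaces.

\begin{corollary}\label{c:largeN}
Let $l^\eps$ be lattice loops of the same type as $l$, whose face areas converge to those of $l$. Then
\[
\E^\eps\big|W_{l^\eps}-\Phi(l)\big|^2\longrightarrow0
\]
as $N\to\infty$ and $\eps\to0$, with no relation required between $N$ and $\eps$.
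\end{corollary}

\begin{proof}
We have $|W_l|^2=W_{(l,l^{-1})}$. Theorem~\ref{t:main} for the strings $(l)$ and $(l,l^{-1})$ shows that the expectation differs from $\E|W_l-\Phi(l)|^2$ by at most $C(\eps^2+\delta)$, with $C$ independent of $N$.
\end{proof}

On the plane, Theorem~\ref{t:plane} shows in addition that, for any lattice loop $l$, every limit point of $\E^\eps W_l$ as $N\to\infty$ lies within $C\eps^2\ell_1\ell_2$ of $\Phi(l)$. So the weak coupling large $N$ limit of the Wilson model passes the test proposed in \cite{BCS}. We make no claim about the surface sums studied there, which are identified with the large $N$ limit at strong coupling.

\subsection{Other groups and actions}

Let $G$ be a compact connected Lie group with a bi-invariant metric, and take normalized traces in any unitary representation. Let $S^\eps\propto e^{-V/\eps^2}$. We assume that $V$ is a smooth class function, invariant under inversion, whose only global minimum is at the identity, with Hessian there equal to the metric. Define $\sT_{xy}$ by \eqref{e:T} and $\cD^\eps$ by \eqref{e:Dscore}. At a crossing \eqref{e:cross}, put $W^v_s=\sT_{xy}W_s$ for the two passages $x,y$ along $e$.

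This includes the Wilson actions for $SU(N)$ and $SO(N)$ of \cite[Section 6.2]{SSZ}. There $\cD^\eps$ collects the deformation and expansion terms, and $\sT_{xy}$ includes the twisting term.

\begin{theorem}\label{t:groups}
In this setting, \eqref{e:MM}, Theorem~\ref{t:exact} and the estimate \eqref{e:main} hold on every $\Sigma$, with constants depending also on $G$, $V$ and the representation.
\end{theorem}

\begin{proof}
Given the definitions above, Section~\ref{s:exact} uses only bi-invariance and \eqref{e:migdal}. The term $\sT_{xx}W_s$ is the same at all locations, because the Casimir operator commutes with the representation. So it cancels in \eqref{e:comb} as before.

For \eqref{e:main}, let $A$ be the shortest logarithm of a random element with law $S^\eps$. Near the origin, $V(e^A)=V(\one)+\frac12|A|^2+O(|A|^4)$, and the Haar density is a constant times $1+O(|A|^2)$. Laplace's method shows that $A$ has covariance $\eps^2\mathrm{Id}+O(\eps^4)$ and fourth moment $O(\eps^4)$. Its law is symmetric, so Taylor's formula gives
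\[
\big|a_\tau-e^{\eps^2c_\tau/2}\big|\le C\eps^4(1+|c_\tau|)^2 .
\]
Next, $\int|\nabla\log S^\eps|^2S^\eps=\eps^{-2}\int(\Delta V)S^\eps\le C\eps^{-2}$. The proof of Lemma~\ref{l:damp} therefore gives $a_\tau^2\le(1+\eps^2|c_\tau|/C)^{-1}$.

As in Lemma~\ref{l:spin}, each reference label has boundedly many admissible labellings, and $|c_{\tau_F}|^{1/2}-|c_\tau|^{1/2}$ is bounded on them. Trivially $|\psi_s|\le\prod_Fd_{\tau_F}^2$. These facts are all that the proof of Proposition~\ref{p:Z} for fixed $N$ requires, with a constant multiple of $|c_\tau|$ in place of $b_\tau$.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{l:dim} and \ref{l:tail}}

\begin{proof}[Proof of Lemma~\ref{l:dim}]
The classes $[\tau]$ are parametrized by the integers $m_j=\lambda_j-\lambda_{j+1}\ge0$, for $1\le j<N$. Weyl's formula and the inequality of arithmetic and geometric means give
\[
d_\tau=\prod_{i<k}\frac{\sum_{j=i}^{k-1}(1+m_j)}{k-i}\ge\prod_j(1+m_j)^{v_j},\qquad v_j=\sum_{i\le j<k}\frac1{k-i}.
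\]
Let $\bar\jmath=\min(j,N-j)$. For $i\le j$ we have $\sum_{k>j}\frac1{k-i}\ge\log\frac{N+1-i}{j+1-i}\ge\log\frac Nj$. Since $v_j=v_{N-j}$, it follows that for $N\ge4$
\[
v_j\ge\bar\jmath\log(N/\bar\jmath)\ge\max(\log N,\ \bar\jmath\log2).
\]
For large $N$, therefore, $\sum_{[\tau]}d_\tau^{-1/2}\le\prod_j\zeta(v_j/2)\le\exp\big(C\sum_j2^{-v_j/2}\big)\le C$.

If $d_\tau\le N^\kappa$, then each $m_j\le e^\kappa$. Also $m_j\ne0$ forces $\bar\jmath\log(N/\bar\jmath)\le2\kappa\log N$, which for large $N$ implies $\bar\jmath\le4\kappa$. Hence $\sum_i|\lambda_i-\lambda_{\lceil N/2\rceil}|=\sum_j\bar\jmath\,m_j$ is bounded in terms of $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tail}]
By Weyl's integration formula, the angles form the orthogonal polynomial ensemble on the circle with weight $w(\theta)=e^{-\eps^{-2}N(1-\cos\theta)}$. Its one-point intensity is given by the Christoffel--Darboux kernel, that is,
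\[
\rho_1(\theta)=w(\theta)\sup_f\frac{|f(e^{i\theta})|^2}{\int|f(e^{i\phi})|^2w(\phi)\,\dif\phi},
\]
where $f$ runs over nonzero polynomials of degree less than $N$.

Put $z=|\theta|/\eps$. Interpolate $f$ at the points $e^{i\phi_j}$, where $\phi_j=\phi+j\eps/N$ for $0\le j<N$ and $\phi\in[0,\eps/N]$. The $j$-th and $k$-th points are at distance at least $2\eps|j-k|/(\pi N)$. So the absolute values of the Lagrange basis polynomials at $e^{i\theta}$ add up to at most
\[
\sum_{j=0}^{N-1}\frac{\big(\pi N(1+z)/2\big)^{N-1}}{j!\,(N-1-j)!}\le\big(\pi e(1+z)\big)^N .
\]
Hence $|f(e^{i\theta})|^2\le(\pi e(1+z))^{2N}\sum_j|f(e^{i\phi_j})|^2$. Average this over $\phi$, and use $w\ge e^{-N/2}$ on $[0,\eps]$ and $w(\theta)\le e^{-2Nz^2/\pi^2}$. We obtain
\[
\rho_1(\theta)\le\frac N\eps\big(C(1+z)\big)^{2N}e^{-2Nz^2/\pi^2}.
\]
Since $2/\pi^2>1/5$, integrating over $|\theta|\ge\eps y$ proves the lemma for $y_0$ large.
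\end{proof}

\end{document}
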